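\documentclass[letterpaper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\kk}{\Bbbk}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ZZ}{\mathfrak{Z}}
\newcommand{\Sh}{\mathrm{Sh}_{\infty}}
\newcommand{\Dk}{\mathcal{D}_{\infty}(\kk)}
\newcommand{\Dpoly}{\mathcal{D}_{\mathrm{poly}}}
\newcommand{\RG}{\mathbb{R}\Gamma_U}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sHom}{\mathcal{H}om}

\newtheorem{Itheorem}{Theorem}
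\renewcommand{\theItheorem}{\Alph{Itheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The Gerstenhaber bracket on the derived center as a commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S. Farr showed that the Hochschild complex of an algebra, and the sheaf of polydifferential operators of a smooth scheme, are centers in the sense of J. Lurie, and that the resulting $\EE_2$-algebra structures induce the classical cup product and Gerstenhaber bracket. She also showed that the center of the structure sheaf is local, even on a singular scheme. We give a short proof of these theorems. Hochschild cochains act in two commuting ways on the tensor square of the bar resolution, and the $\EE_2$-bracket is computed by a commutator with a homotopy between the two actions. The calculation is valid for any sheaf of algebras, so it covers the affine and global cases together, and it needs no rectification theorem.
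\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

M. Gerstenhaber \cite{Ger} equipped the Hochschild cohomology of an associative algebra $A$ with a commutative product and a Lie bracket of degree $-1$. P. Deligne asked whether these operations come from an action of the little disks operad on cochains. Several such actions have been constructed, for instance by J. McClure and J. Smith \cite{MS}. In \cite[Section 5.3]{HA}, J. Lurie obtains an $\EE_2$-algebra from a universal property instead. His center $\ZZ(A)$ is the final algebra in algebras that acts on $A$, and it is an $\EE_2$-algebra by the Dunn Additivity Theorem. This construction makes sense for sheaves as well, but it comes with no formula for the bracket.

The comparison with the classical operations was carried out by S. Farr \cite{Far1}. In this paper we give a new proof of her three main theorems. Write $\Dk$ for the derived $\infty$-category of a field $\kk$ of characteristic zero, and $\Sh(X)$ for the $\infty$-category of dg sheaves of $\kk$-vector spaces on $X$. The first theorem treats the affine case.

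\begin{Itheorem}[Corollary \ref{cor:affine}]\label{thmA}
For every associative $\kk$-algebra $A$, evaluation of cochains exhibits $C^*(A,A)$ as a center of $A\in\Alg_{\EE_1}(\Dk)$. The resulting $\EE_2$-algebra structure induces the cup product and the Gerstenhaber bracket on Hochschild cohomology.
\end{Itheorem}

The second says that the center of a structure sheaf has the expected sections over affine opens.

\begin{Itheorem}[Theorem \ref{thm:local}]\label{thmB}
Let $X$ be a $\kk$-scheme and $U=\Spec(A)$ an affine open. Then $\RG\colon\Sh(X)\to\Dk$ is lax symmetric monoidal, and there is an equivalence of $\EE_2$-algebras
\[
\RG\,\ZZ(\cO_X)\simeq\ZZ(A).
\]
\end{Itheorem}

The third identifies this center in the smooth case.

\begin{Itheorem}[Theorem \ref{thm:smooth}]\label{thmC}
If $X$ is smooth over $\kk$, evaluation exhibits the sheaf $\Dpoly(X)$ of polydifferential operators as a center of $\cO_X$. In the derived category of sheaves of $\kk$-vector spaces, the product and bracket of the resulting $\EE_2$-algebra are the cup product and the Gerstenhaber bracket given by the brace operations.
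\end{Itheorem}

In \cite{Far1} the scheme is assumed quasi-compact and separated, which we do not need. The statements about products and brackets are special cases of Theorem \ref{thm:comparison}: for any sheaf of algebras on any space, the evaluation map from Hochschild cochains to the center preserves both operations.

Here is the idea. The bracket of an $\EE_2$-algebra $Z$ can be read off from its outer multiplication $m\colon Z\otimes Z\to Z$, viewed as a map of $\EE_1$-algebras. If $m$ is modeled by two strictly commuting maps $f,g$ into a dg algebra, and $H$ is \emph{any} chain homotopy from $f$ to $g$, then the bracket is the symmetrization of the commutator $[H(x),g(y)]$ (Theorem \ref{thm:commutator}). For a center, $m$ is given by the tensor product of bimodules. So we can take for $f$ and $g$ the actions of cochains on the two factors of $P\otimes_AP$, where $P$ is the bar resolution. The commutator is then Gerstenhaber's circle product.

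\medskip
\noindent\textbf{Related work.}
The proof in \cite{Far1}, expanded in the thesis \cite{Far2}, describes the two multiplications of the center as composition and convolution, and computes the bracket from a filling of their interchange square. It passes between $\infty$-categories and complexes by rectifying algebras and modules over $C_*(\EE_1)$ and comparing enveloping algebras. The global case also uses local projective model structures on several sites and the completed bar complex. We use none of these. Strict objects are only ever mapped into $\infty$-categories, and the interchange law in our model holds on the nose. In \cite{Far3}, Farr takes a different route, through operadic formal moduli problems, to the Lie algebra underlying the center of an algebra over a Koszul operad.

Several of our ingredients are known. Proposition \ref{prop:center} is the associative case of \cite[Theorem 5.3.1.30]{HA}; we include a direct proof. The loop in Lemma \ref{lem:loop} is a form of the Eckmann--Hilton loop of \cite[Section 3]{Far1}. S. Schwede \cite{Sch} had earlier described the Gerstenhaber bracket by a loop of bimodule extensions. The homotopy $j$ in Section \ref{sec:comparison}, and the expression of the circle product in terms of it, are due to C. Negron and S. Witherspoon \cite{NW}; see also Y. Volkov \cite{Vol}. Letting Hochschild cochains act on a bimodule resolution from both sides is an idea of B. Keller \cite{Kel}. For related structures on the derived endomorphisms of a monoidal unit, see W. Lowen and M. Van den Bergh \cite{LVdB} and C. Schweigert and L. Woike \cite{SW}. What we add is the commutator formula and its application to $P\otimes_AP$, together with a proof of locality by adjunction. Like \cite{Far1}, we compare the product and the bracket, and make no claim about higher operations.

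\medskip
\noindent\textbf{Conventions.}
The assumption on the characteristic of $\kk$ enters the proofs only in Section \ref{sec:smooth}. Complexes are cochain graded and the Koszul sign rule applies. We put $\partial u=du-(-1)^{|u|}ud$, and a chain homotopy from $u$ to $v$ is a map $h$ with $\partial h=v-u$. The symmetry of a tensor product is $\tau$. An algebra in an $\infty$-category is a unital $\EE_1$-algebra, and $\Alg=\Alg_{\EE_1}$. Formulas for sheaves are written on local sections.

\section{Preliminaries}

\subsection{Dg sheaves}
Let $X$ be a topological space and $\Ch(X)$ the category of complexes of sheaves of $\kk$-vector spaces on $X$. Inverting quasi-isomorphisms gives a presentable stable $\infty$-category $\cC=\Sh(X)$ \cite[Section 1.3.5]{HA}, whose homotopy category $h\cC$ is the derived category. If $X$ is a point, then $\cC=\Dk$. Since $\kk$ is a field, the tensor product of complexes preserves quasi-isomorphisms. It therefore descends to $\cC$, where it preserves colimits in each variable, and $\Ch(X)\to\cC$ is symmetric monoidal \cite[Proposition 4.1.7.4]{HA}. In \cite{Far1} one inverts the stalkwise quasi-isomorphisms of presheaves instead; sheafification identifies the two symmetric monoidal $\infty$-categories.

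Sheaves of dg algebras and of dg modules thus give algebras and modules in $\cC$, which we denote by the same letters. As $\cC$ is stable, the fundamental group of $\Map_\cC(M,N)$ at any base point is $\Hom_{h\cC}(M[1],N)$. The class of a loop made of chain homotopies is their sum.

\subsection{Centers and bimodules}
Let $\cM$ be a presentable $\infty$-category tensored over $\cC$, with the action preserving colimits in each variable. We use the following general facts.
\begin{itemize}
\item[(F1)] Each $M\in\cM$ has an endomorphism object $\End_\cM(M)\in\cC$, representing the functor $V\mapsto\Map_\cM(V\otimes M,M)$. It is an algebra, and $\Map_{\Alg(\cC)}(R,\End_\cM(M))$ is naturally the space of left $R$-module structures on $M$ \cite[Section 4.7.1]{HA}.
\item[(F2)] For algebras $R$ and $S$ there is a natural equivalence $\LMod_{R\otimes S}(\cM)\simeq\LMod_R(\LMod_S(\cM))$ \cite[Theorems 4.8.4.6 and 4.8.5.16]{HA}.
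\item[(F3)] A \textbf{center} of $A\in\Alg(\cC)$ is a final object among the $Z\in\Alg(\Alg(\cC))$ equipped with a left action $\alpha\colon Z\otimes A\to A$ in $\Alg(\cC)$. Suppose that the functor $R\mapsto\Map_{\Alg(\cC)_{A/}}(R\otimes A,A)$ on $\Alg(\cC)$ is representable. Then a center exists, and an action $(Z,\alpha)$ is a center if and only if it represents this functor \cite[Proposition 5.3.1.8]{HA}.
\item[(F4)] Taking products of intervals defines a bifunctor $\EE_1\times\EE_1\to\EE_2$. Restriction along it is an equivalence $\Alg_{\EE_2}(\cC)\simeq\Alg(\Alg(\cC))$ \cite[Theorem 5.1.2.2]{HA}.
\end{itemize}
An object $Z$ of $\Alg(\Alg(\cC))$ is called a 2-algebra. It has an \textbf{inner multiplication} $\mu$ and an \textbf{outer multiplication} $m$. We always regard $Z$ as an algebra via $\mu$, so that $m\colon Z\otimes Z\to Z$ is a map of algebras.

Fix $A\in\Alg(\cC)$, and let $\cB$ be the $\infty$-category of $A$-bimodules in $\cC$.

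\begin{proposition}\label{prop:center}
The algebra $A$ has a center. An action $\alpha\colon Z\otimes A\to A$ of a 2-algebra is a center if and only if $\alpha$, regarded as a map of $A$-bimodules, exhibits $Z$ as $\End_\cB(A)$. In that case $Z\simeq\End_\cB(A)$ as algebras. An algebra map $r\colon R\to Z$ then classifies the $R$-module $A_r$ in $\cB$ obtained by restricting the left action of $A$ on itself along $\alpha(r\otimes1)\colon R\otimes A\to A$.
\end{proposition}

\begin{proof}
The endomorphism algebra of the right $A$-module $A$ is $A$. By (F1), algebra maps $S\to A$ are therefore the same as left $S$-module structures on this right module. Compare $S=R\otimes A$ with $S=A$, and take the fiber over the identity of $A$. By (F2) and (F1) we get natural equivalences
\[
\Map_{\Alg(\cC)_{A/}}(R\otimes A,A)\simeq\{R\text{-module structures on }A\in\cB\}\simeq\Map_{\Alg(\cC)}(R,\End_\cB(A)).
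\]
A point $\varphi$ of the left side is itself the action map of the corresponding module, because it is a map from the free $R$-module on $A\in\cB$ that extends the identity. So the associated map $R\to\End_\cB(A)$ is adjoint to the bimodule map $\varphi$. All claims now follow from (F3).
\end{proof}

\begin{lemma}\label{lem:tensor}
Let $Z=\ZZ(A)$, and let $r_1\colon R_1\to Z$ and $r_2\colon R_2\to Z$ be algebra maps. Then there is an equivalence of $R_1\otimes R_2$-modules in $\cB$
\[
A_{m(r_1\otimes r_2)}\simeq A_{r_2}\otimes_AA_{r_1}.
\]
\end{lemma}

\begin{proof}
Put $\alpha_i=\alpha(r_i\otimes1)$. Associativity of the action gives a homotopy of algebra maps
\[
\alpha\bigl(m(r_1\otimes r_2)\otimes1\bigr)\simeq\alpha_1(1\otimes\alpha_2)\colon R_1\otimes R_2\otimes A\to A.
\]
Hence $A_{m(r_1\otimes r_2)}$ is obtained from $A_{r_1}$ by restricting the left $A$-action along $\alpha_2$. For any left $A$-module $N$, the equivalence $A\otimes_AN\simeq N$ identifies the restriction of $N$ along $\alpha_2$ with $A_{r_2}\otimes_AN$. Apply this to $N=A_{r_1}$, a left $A$-module in $(R_1,A)$-bimodules.
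\end{proof}

\section{The bracket of a 2-algebra as a commutator}

\subsection{The bracket of an $\EE_2$-algebra}
Let $Z$ be an $\EE_2$-algebra in $\cC$. In the space $\EE_2(2)\simeq S^1$ of pairs of little squares, $m$ places the first input to the left of the second, and $\mu$ places it below the second. Since this space is connected, $m=\mu=\mu\tau$ in $h\cC$. This morphism is the \textbf{product} of $Z$. The \textbf{bracket}
\[
\beta\in\Hom_{h\cC}(Z\otimes Z[1],Z)
\]
is the image under $\EE_2(2)\to\Map_\cC(Z\otimes Z,Z)$ of the loop in which the first square travels once counterclockwise around the second. The other orientation would change its sign.

\subsection{Commuting pairs}
For an algebra $D$ with multiplication $\mu$, write $\mu^\op=\mu\tau$.

\begin{definition}
A \textbf{commuting pair} in $D$ consists of morphisms $f\colon V_1\to D$ and $g\colon V_2\to D$ in $\cC$, together with a path $c$ from $\mu(f\otimes g)$ to $\mu^\op(f\otimes g)$.
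\end{definition}

Commuting pairs can be precomposed with morphisms of $\cC$ and pushed forward along algebra maps. The inclusions $i_1,i_2$ of two algebras into $R_1\otimes R_2$ form a commuting pair, since the unit homotopies connect both $\mu(i_1\otimes i_2)$ and $\mu^\op(i_1\otimes i_2)$ to the identity. Pushing forward, we attach a commuting pair $(\varphi i_1,\varphi i_2,c)$ to every algebra map $\varphi\colon R_1\otimes R_2\to D$, naturally in all three algebras. If $\varphi$ is a map of dg algebras, the path $c$ is constant.

Now let $(f,g,c)$ be a commuting pair with $V_1=V_2=V$, and let $H$ be a path from $f$ to $g$. Let $K$ be the path from $f\otimes g$ to $g\otimes f$ that follows $H\otimes g$ and then $g\otimes H$ backwards. Precomposing $c$ with $\tau$ gives a path $c\tau$ from $\mu^\op(g\otimes f)$ to $\mu(g\otimes f)$. With a bar denoting reversal, we obtain a loop
\begin{equation}\label{eq:loop}
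\mu(f\otimes g)\xrightarrow{\ \mu K\ }\mu(g\otimes f)\xrightarrow{\ \overline{c\tau}\ }\mu^\op(g\otimes f)\xrightarrow{\ \overline{\mu^\op K}\ }\mu^\op(f\otimes g)\xrightarrow{\ \overline{c}\ }\mu(f\otimes g).
\end{equation}
Let $\ell\in\Hom_{h\cC}(V\otimes V[1],D)$ be its class. By construction, $\ell$ is compatible with precomposition by a map $V'\to V$ and with pushforward, and it is constant along paths of quadruples $(f,g,c,H)$.

\begin{lemma}\label{lem:loop}
Let $Z$ be an $\EE_2$-algebra.
\begin{enumerate}
\item For a commuting pair $(f,g,c)$ in $Z$ with $f\simeq g$, the class $\ell$ does not depend on $H$. It therefore depends only on the path component of $(f,g,c)$.
\item For the commuting pair of $m\colon Z\otimes Z\to Z$, we have $\ell=\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Changing $H$ by a loop $h\in\Hom_{h\cC}(V[1],Z)$ changes $\ell$ by $(\mu-\mu^\op)(h\otimes g-g\otimes h)$. This is zero because $\mu=\mu^\op$ in $h\cC$. The second claim follows, since $H$ can be transported along any path of commuting pairs.

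(2) Here $f$ and $g$ are the unary operations that place a square in the left and in the right half of the unit square. By (1) we may let $H$ slide the square horizontally. Then \eqref{eq:loop} is the image of a loop in $\EE_2(2)$, which we describe. At its four vertices, square $1$ occupies in turn the southwest, southeast, northeast and northwest quarter, and square $2$ occupies the opposite quarter.

Along $\mu K$ and $\mu^\op K$ all motion is horizontal, so square $1$ stays below, respectively above, square $2$. The path $c$ is made of the interchange homotopy for $m$ and $\mu$ and the unit homotopies of $\mu$. The former is constant in $\EE_2$, since both ways of subdividing give the same $2\times2$ grid. The latter stretch each square vertically within its column. So square $1$ stays to the left of square $2$ along $c$, and to the right of it along $c\tau$.

The vector from the center of square $2$ to the center of square $1$ thus lies successively in the lower, right, upper and left open half-planes. It winds once counterclockwise around the origin.
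\end{proof}

\begin{theorem}\label{thm:commutator}
Let $R_1,R_2,D$ be dg algebras in $\Ch(X)$, where $R_1$ and $R_2$ have the same underlying complex $V$. Let $\varphi\colon R_1\otimes R_2\to D$ be a dg algebra map with restrictions $f,g\colon V\to D$, and let $H$ be a chain homotopy from $f$ to $g$. Using the graded commutator of $D$, put
\[
\theta(x\otimes y)=[H(x),g(y)].
\]
Let $Z$ be an $\EE_2$-algebra, and let $r_i\colon R_i\to Z$ and $\psi\colon D\to Z$ be maps in $\Alg(\cC)$ such that $m(r_1\otimes r_2)\simeq\psi\varphi$ in $\Alg(\cC)$. Then $r_1$ and $r_2$ define the same morphism $e\colon V\to Z$ in $h\cC$, the map $\theta+\theta\tau$ is closed of degree $-1$, and
\[
\beta(e\otimes e)=\psi(\theta+\theta\tau)\quad\text{in }h\cC.
\]
\end{theorem}

\begin{proof}
Restricting the given homotopy to the two factors yields $r_1\simeq\psi f$ and $r_2\simeq\psi g$, and these are homotopic in $\cC$ via $\psi H$.

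We compute $\ell$ for the commuting pair of $m(r_1\otimes r_2)\simeq\psi\varphi$ in two ways. First, this is the pair of $m$ precomposed with $(r_1,r_2)$. It lies in the same component as the pair of $m$ precomposed with $(e,e)$, so $\ell=\beta(e\otimes e)$ by Lemma \ref{lem:loop}.

Second, it is the pushforward along $\psi$ of the pair of $\varphi$. For that pair, $c$ and $c\tau$ are constant, and $K$ is the chain homotopy $H\otimes g-g\otimes H$. The loop \eqref{eq:loop} is therefore represented by the closed map
\[
(\mu-\mu^\op)(H\otimes g-g\otimes H)=\theta+\theta\tau,
\]
where we used $(\mu-\mu^\op)\tau=-(\mu-\mu^\op)$. Hence $\ell=\psi(\theta+\theta\tau)$.
\end{proof}

\section{Hochschild cochains and the center}

\subsection{The bar resolution}
Let $A$ be a sheaf of associative $\kk$-algebras on a space $X$, and let $Z=\ZZ(A)\simeq\End_\cB(A)$. In this section, tensor products of bimodule maps are taken over $A$.

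The bar resolution $P$ has $P_n=A\otimes A^{\otimes n}\otimes A$ in degree $-n$. We write its sections as $a[w]b$, where $w=a_1|\cdots|a_n$. The differential is the alternating sum, starting with a plus sign, of the products of two adjacent factors. The augmentation $\varepsilon\colon P\to A$ is a homotopy equivalence of right $A$-modules, and the chain map
\[
\Delta\colon P\to P\otimes_AP,\qquad a[w]b\mapsto\sum_{w=w'|w''}a[w']1[w'']b,
\]
is coassociative with counit $\varepsilon$. Put $\Delta^{(2)}=(\Delta\otimes1)\Delta$.

The complex of sheaves of Hochschild cochains is
\[
C=C^*(A,A)=\sHom_{A\otimes A^\op}(P,A),\qquad C^p=\sHom_\kk(A^{\otimes p},A).
\]
It is a dg algebra under the cup product $x\smile y=(x\otimes y)\Delta$. For $x\in C^p$ and $y\in C^q$, the circle product, or first brace operation, is
\[
x\{y\}(a_1,\dots,a_{p+q-1})=\sum_{i=0}^{p-1}(-1)^{(q-1)i}\,x\bigl(a_1,\dots,a_i,y(a_{i+1},\dots,a_{i+q}),\dots,a_{p+q-1}\bigr).
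\]
The Gerstenhaber bracket, signed so as to be a closed map $C\otimes C\to C$ of degree $-1$, is
\[
\beta_G(x\otimes y)=(-1)^{p+1}\bigl(x\{y\}-(-1)^{(p-1)(q-1)}y\{x\}\bigr).
\]
These are the signed operations used in \cite{Far1}.

Evaluation is a bimodule map $C\otimes P\to A$. Identifying $P$ with $A$ in $\cB$ by means of $\varepsilon$ and taking the adjoint, we obtain a morphism
\[
e\colon C\to Z\quad\text{in }\cC.
\]

\subsection{Comparison of the operations}\label{sec:comparison}

\begin{theorem}\label{thm:comparison}
For every sheaf of associative $\kk$-algebras $A$, the morphism $e$ underlies a map of algebras $(C,\smile)\to\ZZ(A)$, and $\beta(e\otimes e)=e\beta_G$ in $h\cC$.
\end{theorem}

\begin{proof}
\emph{Step 1: two actions on $P$.}
For a cochain $x$, define bimodule endomorphisms of $P$ by
\[
\lambda_x=(x\otimes1)\Delta,\qquad\rho_x=(1\otimes x)\Delta.
\]
Coassociativity gives $\rho_x\rho_y=\rho_{x\smile y}$ and $\lambda_x\lambda_y=(-1)^{|x||y|}\lambda_{y\smile x}$. So $\lambda$ makes $P$ a dg module over $C^\op$, and $\rho$ makes it a dg module over $C$. By Proposition \ref{prop:center}, these actions are classified by algebra maps $r_1\colon C^\op\to Z$ and $r_2\colon C\to Z$. Since $\varepsilon\lambda_x=x=\varepsilon\rho_x$, both have underlying morphism $e$. This proves the first claim.

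\emph{Step 2: a strict model for $m$.}
Let $Q=P\otimes_AP$, and let $D=\sHom_{A\otimes A^\op}(Q,Q)$, a dg algebra under composition. The operators
\[
f(x)=1\otimes\lambda_x,\qquad g(y)=\rho_y\otimes1
\]
commute in the graded sense, so they define a dg algebra map $\varphi\colon C^\op\otimes C\to D$.

The canonical map from the $\infty$-categorical relative tensor product of $P$ with itself to $Q$ respects all actions. It is an equivalence, because $\varepsilon\otimes\varepsilon$ identifies both sides with $A$. By Lemma \ref{lem:tensor}, the module classified by $m(r_1\otimes r_2)$ is thus equivalent to $Q$, with the action given by $\varphi$. Let $\xi\colon Q\simeq A$ be the underlying equivalence in $\cB$. Transporting the action of $D$ along $\xi$ gives an algebra map $\psi\colon D\to Z$ with
\[
m(r_1\otimes r_2)\simeq\psi\varphi\quad\text{in }\Alg(\cC).
\]

We claim that in $h\cC$
\begin{equation}\label{eq:psi}
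\psi=e\pi,\qquad\text{where }\pi\colon D\to C,\quad\pi(u)=(\varepsilon\otimes\varepsilon)u\Delta.
\end{equation}
If $\xi=\varepsilon\otimes\varepsilon$, this follows from $(\varepsilon\otimes\varepsilon)\Delta=\varepsilon$. Any other $\xi$ differs from this one by an automorphism of $A\in\cB$, which changes $\psi$ by conjugation with a unit of $Z$. Such a conjugation is the identity in $h\cC$, where $Z$ is commutative. This proves \eqref{eq:psi}.

\emph{Step 3: a homotopy from $f$ to $g$.}
Define a bimodule map $j\colon Q\to P$ of degree $-1$ by
\[
j\bigl(a[v]c[w]b\bigr)=(-1)^{n}\,a[v|c|w]b,\qquad n=\text{the length of }v.
\]
Both $dj$ and $jd$ are signed sums of products of two adjacent factors, and each term of $jd$ cancels the corresponding term of $dj$. The remaining terms of $dj$ are $ac[w]b$, if $v$ is empty, and $-a[v]cb$, if $w$ is empty. Thus
\[
\partial j=\varepsilon\otimes1-1\otimes\varepsilon.
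\]

For a local section $u$ of $\sHom_{A\otimes A^\op}(Q,A)$, put $\langle u\rangle=(1\otimes u\otimes1)(\Delta\otimes\Delta)\in D$. The assignment $u\mapsto\langle u\rangle$ is a chain map, and the counit identities give
\[
(\varepsilon\otimes\varepsilon)\langle u\rangle=u,\qquad f(x)=\langle\varepsilon\otimes x\rangle,\qquad g(x)=\langle x\otimes\varepsilon\rangle.
\]
For $x\in C^p$, set $H(x)=(-1)^{p+1}\langle xj\rangle$. Then
\[
\partial(H(x))+H(\partial x)=-\langle x\,\partial j\rangle=g(x)-f(x).
\]
So Theorem \ref{thm:commutator} applies, and together with \eqref{eq:psi} it yields
\begin{equation}\label{eq:bracket}
\beta(e\otimes e)=e\pi(\theta+\theta\tau),\qquad\theta(x\otimes y)=[H(x),g(y)].
\end{equation}

\emph{Step 4: the commutator.}
Let $N\subseteq C$ be the subcomplex of normalized cochains, those that vanish whenever an argument equals $1$. Its inclusion is a quasi-isomorphism by the normalization theorem for cosimplicial objects in an abelian category \cite[Theorem 8.3.8]{Wei}. So it suffices to show that $\pi(\theta+\theta\tau)=\beta_G$ on $N\otimes N$.

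Let $x\in N^p$ and $y\in N^q$. Every term of $j\Delta$ has a $1$ in its bar word, so $xj\Delta=0$. By coassociativity,
\[
H(x)\Delta=\pm(1\otimes xj\Delta\otimes1)\Delta^{(2)}=0,
\]
and hence $\pi(g(y)H(x))=0$. For the other term of the commutator we find
\[
\pi\bigl(H(x)g(y)\bigr)=(-1)^{p+1}xj(\rho_y\otimes1)\Delta=(-1)^{p+1}xj(1\otimes y\otimes1)\Delta^{(2)}=(-1)^{p+1}x\{y\}.
\]
In the last equality, the summand in which $y$ is inserted after $i$ letters has the sign $(-1)^{qi}$ from the Koszul rule and the sign $(-1)^i$ from $j$. Therefore
\[
\pi(\theta+\theta\tau)(x\otimes y)=(-1)^{p+1}x\{y\}+(-1)^{pq+q+1}y\{x\}=\beta_G(x\otimes y).
\]
By \eqref{eq:bracket}, this completes the proof.
\end{proof}

\subsection{The affine case}

\begin{corollary}\label{cor:affine}
Let $A$ be an associative $\kk$-algebra. Then $e\colon C^*(A,A)\to\ZZ(A)$ is an equivalence. Thus evaluation exhibits $C^*(A,A)$ as a center of $A$, and the product and bracket of the resulting $\EE_2$-algebra are $\smile$ and $\beta_G$, in the derived category and in particular on cohomology.
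\end{corollary}

\begin{proof}
Take $X$ to be a point. For a complex $M$ of bimodules, evaluation gives a natural map $\Hom_{A\otimes A^\op}(M,A)\to\Mor_\cB(M,A)$ to the morphism object in $\Dk$. It is an equivalence if $M=A\otimes V\otimes A$ is free, both sides being $\Hom_\kk(V,A)$. By induction it is an equivalence for the subcomplexes $P_{\le n}$ of $P$. Passing to the limit of the resulting tower, whose transition maps on the left are surjective, we see that it is an equivalence for $P$. So $e$ is an equivalence. The rest follows from Proposition \ref{prop:center} and Theorem \ref{thm:comparison}.
\end{proof}

\begin{remark}
Any projective bimodule resolution $P'$ of $A$ is homotopy equivalent to $P$. Hence $\Hom_{A\otimes A^\op}(P',P')$, with its evaluation map, is a center as well. If a strict algebra over the chains on little squares is wanted, V. Hinich's rectification theorem \cite{Hin} can be applied to the result.
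\end{remark}

\section{The center of a scheme}

Let $X$ be a $\kk$-scheme and $Z=\ZZ(\cO_X)$ the center of its structure sheaf in $\Sh(X)$.

\subsection{Sections over an affine open}

\begin{theorem}\label{thm:local}
Let $U=\Spec(A)\subseteq X$ be an affine open. The functor $\RG$ is lax symmetric monoidal, and the induced action of $\RG Z$ on $\RG\cO_X\simeq A$ exhibits $\RG Z$ as a center of $A$. In particular, $\RG Z\simeq\ZZ(A)$ as $\EE_2$-algebras.
\end{theorem}

\begin{proof}
Let $\iota\colon U\to X$ be the inclusion, and write $V_U$ for the constant sheaf on $U$ with value $V\in\Dk$. The functor $\RG$ is the symmetric monoidal functor $\iota^*$ followed by the right adjoint of the symmetric monoidal functor $V\mapsto V_U$. It is therefore lax symmetric monoidal \cite[Corollary 7.3.2.7]{HA}, and it carries 2-algebras and their actions to 2-algebras and their actions. Since $\cO_X$ has no higher cohomology on $U$, we obtain an action $\alpha_U\colon\RG Z\otimes A\to A$. We check the criterion of Proposition \ref{prop:center}.

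The derived global sections functor from $\cO_U$-bimodules to $A$-bimodules has the left adjoint
\[
F(M)=\cO_U\otimes_{A_U}M_U\otimes_{A_U}\cO_U,
\]
where the tensor products are derived. The stalk of the counit $F(A)\to\cO_U$ at a prime $\mathfrak p$ is the multiplication map $A_{\mathfrak p}\otimes^{\mathbb L}_AA_{\mathfrak p}\to A_{\mathfrak p}$. This is an equivalence, because $A_{\mathfrak p}$ is a localization of $A$. Hence $F(V\otimes A)\simeq V_U\otimes\cO_U$ for all $V\in\Dk$.

Write $\Map_R$ for the mapping spaces of $R$-bimodules. Using $Z\simeq\End_\cB(\cO_X)$ and the adjunction $\iota_!\dashv\iota^*$, we get
\begin{align*}
\Map(V,\RG Z)&\simeq\Map(\iota_!V_U,Z)\simeq\Map_{\cO_X}(\iota_!V_U\otimes\cO_X,\cO_X)\\
&\simeq\Map_{\cO_U}(V_U\otimes\cO_U,\cO_U)\simeq\Map_{\cO_U}(F(V\otimes A),\cO_U)\simeq\Map_A(V\otimes A,A).
\end{align*}
The composite sends $v$ to $\alpha_U(v\otimes1)$. So $\alpha_U$ exhibits $\RG Z$ as the endomorphism object of the bimodule $A$, as required.
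\end{proof}

\subsection{Polydifferential operators}\label{sec:smooth}
Now let $X$ be smooth over $\kk$. The sheaf $\Dpoly(X)\subseteq C^*(\cO_X,\cO_X)$ consists of the cochains that are locally differential operators in each variable. It is a subcomplex, closed under the cup and circle products. Its sections over an affine open $\Spec(A)$ form the subcomplex $D_{\mathrm{poly}}(A)\subseteq C^*(A,A)$ of polydifferential operators on $A$.

We use the Hochschild--Kostant--Rosenberg Theorem in two classical forms. For $\Spec(A)$ smooth and connected, antisymmetrization defines a map from $\bigoplus_q\bigl(\bigwedge^q_A\mathrm{Der}_\kk(A)\bigr)[-q]$, with zero differential, to $D_{\mathrm{poly}}(A)$. This map is a quasi-isomorphism \cite[Theorem 0.4]{Yek}, and so is its composite with the inclusion into $C^*(A,A)$ \cite{HKR}. Consequently
\begin{equation}\label{eq:hkr}
D_{\mathrm{poly}}(A)\hookrightarrow C^*(A,A)\quad\text{is a quasi-isomorphism.}
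\end{equation}

\begin{theorem}\label{thm:smooth}
For $X$ smooth over $\kk$, the evaluation map $e$ restricts to an equivalence
\[
\Dpoly(X)\xrightarrow{\ \simeq\ }\ZZ(\cO_X)
\]
of algebras under $\cO_X$, and in particular of $\cO_X$-modules. Thus $\Dpoly(X)$ is a center of $\cO_X$. In the derived category $h\Sh(X)$, the product and bracket of the resulting $\EE_2$-algebra are $\smile$ and $\beta_G$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:comparison}, the restriction of $e$ is an algebra map that preserves brackets in $h\Sh(X)$. For a $0$-cochain $a$, the operator $\rho_a$ is right multiplication by $a$. So the composite $\cO_X\to\Dpoly(X)\to Z$ classifies the action of $\cO_X$ on the bimodule $\cO_X$ by multiplication, and our map is a map under $\cO_X$. It remains to show that it is an equivalence.

Let $U=\Spec(A)$ be a connected affine open, and consider the composite
\begin{equation}\label{eq:sections}
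D_{\mathrm{poly}}(A)=\Dpoly(X)(U)\longrightarrow\RG\Dpoly(X)\xrightarrow{\ \RG e\ }\RG Z\simeq\ZZ(A).
\end{equation}
The equivalence on the right, from Theorem \ref{thm:local}, is compatible with the actions on $A$. The bar resolution $P(A)$ of $A$ maps to the sections over $U$ of the bar resolution of $\cO_X$, compatibly with augmentations and with evaluation of cochains. Hence \eqref{eq:sections} is adjoint to the evaluation map $D_{\mathrm{poly}}(A)\otimes P(A)\to A$. In other words, it is the inclusion into $C^*(A,A)$ followed by the map $e$ for the algebra $A$. By \eqref{eq:hkr} and Corollary \ref{cor:affine}, it is an equivalence.

Thus $H^n(\Dpoly(X)(U))\to H^n(\RG Z)$ is bijective for all $n$ and all such $U$. Taking the colimit over the connected affine neighborhoods of a point shows that $\Dpoly(X)\to Z$ is a quasi-isomorphism on every stalk.
\end{proof}

\begin{thebibliography}{LVdB}

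\bibitem[Far1]{Far1} S. M. Farr, \emph{$\EE_2$-algebra structures on the derived center of an algebraic scheme}, arXiv:2506.14069, 2025.

\bibitem[Far2]{Far2} S. M. Farr, \emph{Derived operadic centers in algebraic geometry and deformation quantization}, Ph.D. thesis, University of Nevada, Reno, arXiv:2607.05455, 2026.

\bibitem[Far3]{Far3} S. M. Farr, \emph{The center is the formal internal automorphism group}, arXiv:2610.31411, 2026.

\bibitem[Ger]{Ger} M. Gerstenhaber, \emph{The cohomology structure of an associative ring}, Ann. of Math. (2) \textbf{78} (1963), 267--288.

\bibitem[HA]{HA} J. Lurie, \emph{Higher Algebra}, September 2017 version.

\bibitem[Hin]{Hin} V. Hinich, \emph{Rectification of algebras and modules}, Doc. Math. \textbf{20} (2015), 879--926.

\bibitem[HKR]{HKR} G. Hochschild, B. Kostant and A. Rosenberg, \emph{Differential forms on regular affine algebras}, Trans. Amer. Math. Soc. \textbf{102} (1962), 383--408.

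\bibitem[Kel]{Kel} B. Keller, \emph{Derived invariance of higher structures on the Hochschild complex}, preprint, 2003.

\bibitem[LVdB]{LVdB} W. Lowen and M. Van den Bergh, \emph{The $B_\infty$-structure on the derived endomorphism algebra of the unit in a monoidal category}, arXiv:1907.06026.

\bibitem[MS]{MS} J. E. McClure and J. H. Smith, \emph{A solution of Deligne's Hochschild cohomology conjecture}, arXiv:math/9910126.

\bibitem[NW]{NW} C. Negron and S. Witherspoon, \emph{An alternate approach to the Lie bracket on Hochschild cohomology}, arXiv:1406.0036.

\bibitem[Sch]{Sch} S. Schwede, \emph{An exact sequence interpretation of the Lie bracket in Hochschild cohomology}, J. Reine Angew. Math. \textbf{498} (1998), 153--172.

\bibitem[SW]{SW} C. Schweigert and L. Woike, \emph{Homotopy invariants of braided commutative algebras and the Deligne conjecture for finite tensor categories}, arXiv:2204.09018.

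\bibitem[Vol]{Vol} Y. Volkov, \emph{Gerstenhaber bracket on the Hochschild cohomology via an arbitrary resolution}, arXiv:1610.05741.

\bibitem[Wei]{Wei} C. A. Weibel, \emph{An Introduction to Homological Algebra}, Cambridge University Press, 1994.

\bibitem[Yek]{Yek} A. Yekutieli, \emph{The continuous Hochschild cochain complex of a scheme}, Canad. J. Math. \textbf{54} (2002), 1319--1337; arXiv:math/0111094.

\end{thebibliography}

\end{document}
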